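# Accessible images without infinitary logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Makkai–Paré and Brooke-Taylor–Rosický: given an $L_{\mu,\omega}$-compact cardinal with $\mu$ sufficiently large, the powerful image and the $\lambda$-pure powerful image of a $\lambda$-accessible functor are accessible and accessibly embedded. The proof uses only directed colimits and ultraproducts of sets. We also show that the bound on $\mu$ stated by Brooke-Taylor and Rosický needs a correction, because it must take the domain of the functor into account.

## 1. Introduction

Let $\lambda$ be a regular cardinal and $F\colon\mathcal K\to\mathcal L$ a $\lambda$-accessible functor. This means that both categories are $\lambda$-accessible and $F$ preserves $\lambda$-directed colimits. Let $\mathcal A\subseteq\mathcal K$ and $\mathcal B\subseteq\mathcal L$ be skeleta of the full subcategories of $\lambda$-presentable objects. We write $|\mathcal A|$ and $|\mathcal B|$ for their numbers of morphisms.

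A morphism $m\colon C\to C'$ of $\mathcal L$ is *$\lambda$-pure* if, whenever $mu=vh$ with $h\colon X\to Y$ in $\mathcal B$, there is $t\colon Y\to C$ with $u=th$. The *powerful image* $P(F)$ is the least full subcategory of $\mathcal L$ that contains every $FK$ and is closed under subobjects. The *$\lambda$-pure powerful image* $P_\lambda(F)$ is defined likewise with $\lambda$-pure subobjects. A full subcategory is *accessibly embedded* if it is closed under $\kappa$-directed colimits for some regular $\kappa$.

An infinite cardinal $\kappa$ is *$L_{\mu,\omega}$-compact* if every $\kappa$-complete proper filter extends to a $\mu$-complete ultrafilter. This property passes to larger $\kappa$, so the customary requirement $\kappa\ge\mu$ is immaterial here.

For regular $\kappa>\lambda$, write $\lambda\lhd\kappa$ if, in every $\lambda$-directed poset, every subset of size $<\kappa$ lies in a $\lambda$-directed subset of size $<\kappa$. This is one of the equivalent standard definitions [AR, 2.11]. It holds for $\kappa=\theta^+$ whenever $\theta^{<\lambda}=\theta\geq\lambda$, as one sees by closing under a choice of upper bounds. So it holds for arbitrarily large $\kappa$.

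### Previous results

Makkai and Paré [MP, 5.5.1] proved that $P(F)$ is accessible if there are arbitrarily large strongly compact cardinals. Brooke-Taylor and Rosický [BR] reduced the hypothesis to an $L_{\mu,\omega}$-compact cardinal for sufficiently large $\mu$, and extended the conclusion to $P_\lambda(F)$. Boney and Unger [BU, 4.14] showed that accessibility of all powerful images requires such cardinals for all $\mu$.

The proof in [BR] has three steps.

1. It shows that the category of $\lambda$-pure morphisms $L\to FK$ is accessible. This uses the accessibility theorems for categories of pure morphisms, comma categories and pseudopullbacks.
2. It axiomatizes that category in infinitary logic, turning $P_\lambda(F)$ into a class of reducts.
3. It applies either the infinitary Łoś theorem, with a syntactic description of purity, or an elementary embedding of the universe.

The later refinements by Lieberman [Li] and Boney–Lieberman [BL] keep the first two steps and vary the third. I know of no simpler proof in the literature.

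### What is new

We dispense with the first two steps and with all the logic in the third. Instead we construct an ultraproduct directly in $\mathcal K$, as a single directed colimit. Section 2 proves the following theorem from the definitions, for both images at once.

**Theorem A.** *Let $F\colon\mathcal K\to\mathcal L$ be $\lambda$-accessible, and let $\mu$ be an infinite cardinal such that*

$$|\mathcal A|<\mu\qquad\text{and}\qquad|\mathcal L(B,FA)|<\mu\quad\text{for all }A\in\mathcal A,\ B\in\mathcal B.\tag{1}$$

*Let $\kappa\ge\lambda$ be a regular $L_{\mu,\omega}$-compact cardinal.*

*(a) $P(F)$ and $P_\lambda(F)$ are closed under $\kappa$-directed colimits in $\mathcal L$.*

*(b) If also $\lambda\lhd\kappa$ and $|\mathcal B|<\kappa$, then both are $\kappa$-accessible.*

*In particular, if any $L_{\mu,\omega}$-compact cardinal exists, both are accessible and accessibly embedded in $\mathcal L$.*

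In [BR], "sufficiently large" is made explicit differently. Let $\gamma$ be the least regular cardinal with $\gamma\ge|\mathcal B|$ and $\lambda\unlhd\gamma$, and put $\mu_{\mathcal L}=(\gamma^{<\gamma})^+$. Then $\lambda\lhd\mu_{\mathcal L}$ and $|\mathcal B|<\mu_{\mathcal L}$. Theorems 3.2 and 3.4 of [BR] assert:

> **(S)** For every $\lambda$-accessible $F\colon\mathcal K\to\mathcal L$ preserving $\mu_{\mathcal L}$-presentable objects, if an $L_{\mu_{\mathcal L},\omega}$-compact cardinal exists, then $P_\lambda(F)$ and $P(F)$ are accessible and accessibly embedded.

Section 3 deduces the following from Theorem A.

**Corollary B.**

*(i) If for every $\mu$ there is an $L_{\mu,\omega}$-compact cardinal, then $P(F)$ and $P_\lambda(F)$ are accessible and accessibly embedded for every $\lambda$-accessible $F$.*

*(ii) The assertion (S) holds for every $F$ such that no measurable cardinal $\delta$ satisfies $\mu_{\mathcal L}\le\delta\le|\mathcal A|$.*

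The proviso in (ii) does not appear in (S), and I do not prove (S) without it. Section 4 shows that no such proof is possible, unless the large cardinals involved are inconsistent.

**Theorem C.** *Over ZFC, (S) is equivalent to:*

> $(*)$ *If there is an $L_{\omega_1,\omega}$-compact cardinal, then for every $\mu$ there is an $L_{\mu,\omega}$-compact cardinal.*

*The same holds for the part of (S) concerning either image alone. If an $L_{\omega_1,\omega}$-compact cardinal is consistent with ZFC, then so is the failure of (S).*

Thus Theorem A loses no strength. In every model of ZFC in which (S) is true, (S) is either vacuous or a special case of Corollary B(i). The global consequences drawn in [BR], including tameness of abstract elementary classes, need only Corollary B(i) and are unaffected.

## 2. Proof of Theorem A

We use two standard facts [AR, 2.8 and 2.29], whose proofs we recall.

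**(F1)** *Every family of maps $\varphi\colon\mathcal L(B,C)\to\mathcal L(B,C')$, natural in $B\in\mathcal B$, is composition with some $m\colon C\to C'$. If all these maps are injective, then $m$ is monic.*

Take a $\lambda$-directed colimit cocone $b_s\colon B_s\to C$ with $B_s\in\mathcal B$, and define $m$ by $mb_s=\varphi(b_s)$. Every $x\colon B\to C$ factors through some $b_s$, so $mx=\varphi(x)$. The second claim holds because every object is a colimit of objects of $\mathcal B$.

**(F2)** *Every $\lambda$-pure morphism $m\colon C\to C'$ is monic.*

Suppose $mx=my$, where $x,y\colon B\to C$ and $B\in\mathcal B$. Write $x=ux'$ and $y=uy'$ with $u\colon X\to C$ and $X\in\mathcal B$. Present $C'$ as a $\lambda$-directed colimit of objects of $\mathcal B$. At a sufficiently late stage we get a factorization $mu=vh$ with $h$ in $\mathcal B$ and $hx'=hy'$. Purity gives $u=th$, so $x=y$. Now apply (F1).

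Monomorphisms compose, and so do $\lambda$-pure morphisms. Hence $P(F)$ consists of the objects with a monomorphism into some $FK$, and $P_\lambda(F)$ of those with a $\lambda$-pure morphism into some $FK$. By (F2), both are closed under $\lambda$-pure subobjects.

### The ultraproduct

Given an ultrafilter $U$ on $I$, "almost all $i$" means all $i$ in some member of $U$. For sets $X_i$, possibly empty, $\prod_UX_i$ consists of the classes $[x_i]$ of families $x_i\in X_i$ defined for almost all $i$, modulo agreement for almost all $i$.

If $U$ is $\mu$-complete, then any function from a member of $U$ to a set of size $<\mu$ is constant on a member of $U$. We call this the *pigeonhole principle*.

**Lemma 1.** *Assume (1). Let $U$ be a $\mu$-complete ultrafilter on $I$, and let $K_i\in\mathcal K$ for $i\in I$. There are an object $K\in\mathcal K$ and bijections, natural in $B\in\mathcal B$,*

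$$\mathcal L(B,FK)\cong\prod\nolimits_U\mathcal L(B,FK_i).$$

*Proof.* Write $K_i$ as the colimit of a diagram $A_i\colon S_i\to\mathcal A$, where $S_i$ is a $\lambda$-directed poset. The product $S=\prod_{i\in I}S_i$, ordered coordinatewise, is $\lambda$-directed.

Let $s\le t$ in $S$. Since $|\mathcal A|<\mu$, the pigeonhole principle shows that $A_i(s_i\le t_i)$ is one and the same morphism of $\mathcal A$ for almost all $i$. Call it $A(s\le t)\colon A(s)\to A(t)$. This defines a functor $A\colon S\to\mathcal A$, because finitely many members of $U$ always meet. Put $K=\operatorname{colim}A$ in $\mathcal K$. Then

$$\begin{aligned}
\mathcal L(B,FK)
&\cong\operatorname*{colim}_{s\in S}\ \mathcal L(B,FA(s))\\
&\cong\operatorname*{colim}_{s\in S}\ \prod\nolimits_U\mathcal L(B,FA_i(s_i))\\
&\cong\prod\nolimits_U\ \operatorname*{colim}_{r\in S_i}\ \mathcal L(B,FA_i(r))\\
&\cong\prod\nolimits_U\mathcal L(B,FK_i).
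\end{aligned}$$

The first and last bijections hold because $\mathcal L(B,F-)$ preserves $\lambda$-directed colimits.

The second is induced by sending $x\colon B\to FA(s)$ to the constant family $x$, defined wherever $A_i(s_i)=A(s)$. This map is natural in $s$ by the definition of $A$. It is bijective by the pigeonhole principle, since $|\mathcal L(B,FA(s))|<\mu$.

The third is the canonical map. It is surjective because we may choose, independently for each $i$, a stage $s_i$ at which the $i$-th coordinate is represented. For injectivity, represent two elements with the same image at a common stage $s$. For almost all $i$, their $i$-th coordinates become equal at some $t_i\ge s_i$. Put $t_i=s_i$ for the other $i$. The two elements then become equal at stage $t$.

All four bijections commute with precomposition by morphisms of $\mathcal B$. ∎

### Proof of (a)

Let $I$ be a $\kappa$-directed poset, and let $(d_{ki}\colon D_k\to D_i)_{k\le i}$ be a diagram in $P(F)$, respectively $P_\lambda(F)$. Let $d_i\colon D_i\to C$ be its colimit in $\mathcal L$. Choose morphisms $m_i\colon D_i\to FK_i$ that are monic, respectively $\lambda$-pure. No compatibility between them is required.

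The cones $\{i:i\ge k\}$ generate a $\kappa$-complete proper filter on $I$. Extend it to a $\mu$-complete ultrafilter $U$. Take $K$ from Lemma 1, and identify $\mathcal L(B,FK)$ with $\prod_U\mathcal L(B,FK_i)$.

Every $x\colon B\to C$ with $B\in\mathcal B$ factors as $d_kx_k$ for some $k$. Put $x_i=d_{ki}x_k$ for $i\ge k$, so that $d_ix_i=x$. Since $B$ is $\lambda$-presentable, any two families obtained from $x$ in this way agree on a cone. Hence $x\mapsto[m_ix_i]$ is well defined and natural in $B$. By (F1) there is $m\colon C\to FK$ with

$$mx=[m_ix_i]\qquad\text{for all }B\in\mathcal B\text{ and }x\colon B\to C.$$

*Suppose the $m_i$ are monic.* If $mx=my$, then $m_ix_i=m_iy_i$ for some $i$. So $x_i=y_i$, and applying $d_i$ gives $x=y$. By (F1), $m$ is monic, and $C\in P(F)$.

*Suppose the $m_i$ are $\lambda$-pure.* Let $mu=vh$ with $h$ in $\mathcal B$, and write $v=[v_i]$. Then $m_iu_i=v_ih$ for some $i$. Purity of $m_i$ gives $u_i=th$ for some $t$, so $u=(d_it)h$. Thus $m$ is $\lambda$-pure, and $C\in P_\lambda(F)$. ∎

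### Proof of (b)

What remains is a Löwenheim–Skolem argument, which needs no large cardinal.

**Lemma 2.** *Let $\kappa$ be regular, with $\lambda\lhd\kappa$ and $|\mathcal B|<\kappa$. Every $C\in\mathcal L$ has a $\kappa$-directed colimit cocone $c_T\colon C_T\to C$ in which each $c_T$ is $\lambda$-pure and each $C_T$ is the colimit of a $\lambda$-directed diagram in $\mathcal B$ of size $<\kappa$.*

*Proof.* Take a $\lambda$-directed diagram $(b_{st}\colon B_s\to B_t)$ in $\mathcal B$, indexed by a poset $S$, with colimit $b_s\colon B_s\to C$.

Consider $s\in S$ and morphisms $u\colon X\to B_s$ and $h\colon X\to Y$ in $\mathcal B$ such that $b_su$ factors through $h$. Since $X$ and $Y$ are $\lambda$-presentable, $b_{st}u$ already factors through $h$ for some $t\ge s$. Choose one such $t$ for each such pair $(u,h)$, and call it a *witness for $s$*. Each $s$ has at most $|\mathcal B|^2<\kappa$ witnesses.

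Call $T\subseteq S$ *good* if it is $\lambda$-directed, has size $<\kappa$, and contains all witnesses for its elements. Every subset of $S$ of size $<\kappa$ lies in a good set. Indeed, using $\lambda\lhd\kappa$, choose $\lambda$-directed sets $T_\alpha$ of size $<\kappa$ for $\alpha<\lambda$, each containing the given subset, the earlier $T_\beta$, and all witnesses for their elements. The union of these sets is good.

The good sets therefore form a $\kappa$-directed family with union $S$. Put $C_T=\operatorname{colim}_{s\in T}B_s$, with the induced map $c_T\colon C_T\to C$. A cocone on the $C_T$ amounts to a cocone on all the $B_s$, so $C=\operatorname{colim}_TC_T$.

Finally, suppose $c_Tu'=vh$ with $h\colon X\to Y$ in $\mathcal B$. Lift $u'\colon X\to C_T$ to $u\colon X\to B_s$ with $s\in T$. Then $b_su=vh$. The corresponding witness lies in $T$, so $u'$ factors through $h$. Thus $c_T$ is $\lambda$-pure. ∎

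Let $P$ be either image. By (a), $P$ has $\kappa$-directed colimits, computed as in $\mathcal L$. If $C\in P$, then its $\lambda$-pure subobjects $C_T$ lie in $P$. Each $C_T$ is $\kappa$-presentable in $\mathcal L$, hence in $P$, because limits of size $<\kappa$ commute with $\kappa$-directed colimits of sets. Up to isomorphism there is only a set of colimits of diagrams in $\mathcal B$ of size $<\kappa$. So $P$ is $\kappa$-accessible.

The last sentence of Theorem A follows by enlarging $\kappa$ until (b) applies. ∎

## 3. Proof of Corollary B

Condition (1) holds for all sufficiently large $\mu$, which gives (i).

For (ii) we use a standard fact [J, Chapter 10].

**(M)** *If $\nu$ is uncountable, every nonprincipal $\nu$-complete ultrafilter is $\delta$-complete for some measurable cardinal $\delta\ge\nu$. Measurable cardinals are inaccessible.*

Let $F$ be as in (S), and let $A\in\mathcal A$ and $B\in\mathcal B$. Apply Lemma 2 with $C=FA$ and $\kappa=\mu_{\mathcal L}$. Since $FA$ is $\mu_{\mathcal L}$-presentable, it is a retract of some $C_T$. Hence

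$$|\mathcal L(B,FA)|\le|\mathcal L(B,C_T)|\le|T|\cdot|\mathcal B|<\mu_{\mathcal L}.$$

So (1) holds for $\mu=\max(\mu_{\mathcal L},|\mathcal A|^+)$. By (M) and the proviso in (ii), every $\mu_{\mathcal L}$-complete ultrafilter is $\mu$-complete. An $L_{\mu_{\mathcal L},\omega}$-compact cardinal is therefore $L_{\mu,\omega}$-compact, and Theorem A applies. ∎

## 4. Why the size of the domain matters

This section is not needed for the proofs above. It justifies the correction to (S).

A small example shows the problem. Let $\mathcal K$ be the poset of subsets of a regular cardinal $\kappa$, and let $F\colon\mathcal K\to\mathbf{Set}$ be the inclusion. Here $\lambda=\omega$ and $\mu_{\mathbf{Set}}=\omega_1$, and $F$ preserves $\omega_1$-presentable objects. Both images consist of the sets of size $\le\kappa$, which are not closed under $\kappa$-directed colimits. Yet the argument in [BR] would give this closure whenever $\kappa\rhd\omega_1$ is $L_{\omega_1,\omega}$-compact.

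The gap is in Step 2 of that argument, which takes the auxiliary category to be axiomatizable in $L_{\mu_{\mathcal L},\mu_{\mathcal L}}$. The axioms involve disjunctions over presentable objects of that category, and their number is not bounded in terms of $\mathcal L$. The parametrized statements in [LR], [Li] and [BL] likewise omit a bound on the domain.

To treat the statement (S) itself, we need a stronger example. Let $\mathcal L$ be the category of structures with a unary relation $N$, a binary relation $E$ and a ternary relation $R$, with homomorphisms as morphisms. We use the theorem of Vopěnka, Pultr and Hedrlín [VPH] that every set carries a *rigid* binary relation, that is, one whose only endomorphism is the identity.

**Proposition 3.** *For every infinite cardinal $\theta$ there is $H\in\mathcal L$ with the following property. If $\kappa$ is regular and the class of structures admitting a homomorphism to $H$ is closed under $\kappa$-directed colimits, then $\kappa$ is $L_{\theta^+,\omega}$-compact.*

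*Proof.* Let $Q$ be the set of all subsets of $\theta\times\theta$. Give $H$ the underlying set $Q\sqcup\theta$. Let $N=Q$, let $E$ be a rigid relation on $Q$, and let

$$R=\{(\rho,a,b):\rho\in Q,\ (a,b)\in\rho\}.$$

Let $\mathcal F$ be a $\kappa$-complete proper filter on a set $I$. For $X\in\mathcal F$, let $G_X$ have underlying set $Q\sqcup\theta^I$, the same $N$ and $E$, and

$$R=\{(\rho,f,g):(f(i),g(i))\in\rho\text{ for all }i\in X\}.$$

The identity on $Q$, together with evaluation at any $i\in X$, is a homomorphism $G_X\to H$. With identity maps as transitions, the $G_X$ form a diagram indexed by the $\kappa$-directed poset $(\mathcal F,\supseteq)$. Its colimit is obtained by taking the union of the relations $R$.

By hypothesis this colimit has a homomorphism $p$ to $H$. Since $p$ preserves $N$ and $E$, it fixes $Q$ pointwise. Therefore

$$\{i:(f(i),g(i))\in\rho\}\in\mathcal F\quad\Longrightarrow\quad(p(f),p(g))\in\rho.\tag{2}$$

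Taking $\rho=\theta\times\theta$ shows that $p(f)\in\theta$ for every $f\in\theta^I$.

Let $U=\{X\subseteq I:p(\chi_X)=1\}$, where $\chi_X$ is the characteristic function of $X$. Taking $\rho=\{(1,1)\}$ in (2) shows that $\mathcal F\subseteq U$. Taking for $\rho$ the graph of $\chi_{\{\alpha\}}\colon\theta\to\{0,1\}$, and $g=\chi_{f^{-1}(\alpha)}$, shows that

$$f^{-1}(\alpha)\in U\iff p(f)=\alpha.$$

So in every partition of $I$ into $\theta$ pieces, some possibly empty, exactly one piece is in $U$.

It follows that $\emptyset\notin U$, that $U$ contains exactly one of any two complementary sets, and that no two members of $U$ are disjoint. In particular $U$ is upward closed. Given $X_\alpha\in U$ for $\alpha<\theta$, partition $I$ into $\bigcap_\alpha X_\alpha$ and the sets $(\bigcap_{\beta<\alpha}X_\beta)\setminus X_\alpha$. Each of the latter is disjoint from a member of $U$, so $\bigcap_\alpha X_\alpha\in U$. Thus $U$ is a $\theta^+$-complete ultrafilter extending $\mathcal F$. ∎

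**Proof of Theorem C.** Assume $(*)$. We always have $\mu_{\mathcal L}\ge\omega_1$, so the hypothesis of any instance of (S) supplies an $L_{\omega_1,\omega}$-compact cardinal. Then $(*)$ and Corollary B(i) give its conclusion.

Conversely, assume (S) for either image, and suppose an $L_{\omega_1,\omega}$-compact cardinal exists. Fix an infinite $\theta$, and take $\mathcal L$ and $H$ as in Proposition 3. The category $\mathcal L$ is $\omega$-accessible, and its finitely presentable objects are the finite structures. So $|\mathcal B|=\omega$ and $\mu_{\mathcal L}=\omega_1$.

The slice $\mathcal L/H$ is also $\omega$-accessible. The forgetful functor $F\colon\mathcal L/H\to\mathcal L$ has the right adjoint $H\times-$, which preserves directed colimits. Hence $F$ preserves colimits and $\omega_1$-presentable objects.

Both $P(F)$ and $P_\omega(F)$ consist exactly of the structures admitting a homomorphism to $H$. By (S), this class is closed under $\kappa$-directed colimits for some regular $\kappa$. By Proposition 3, $\kappa$ is $L_{\theta^+,\omega}$-compact. As $\theta$ was arbitrary, $(*)$ holds.

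Finally, work in a model with an $L_{\omega_1,\omega}$-compact cardinal $\kappa$. If there is an inaccessible above $\kappa$, pass to $V_\iota$ for the least such $\iota$. The cardinal $\kappa$ remains $L_{\omega_1,\omega}$-compact there, because $V_\iota$ contains all filters on its elements. So we may assume that there is no inaccessible above $\kappa$.

By (M), every $\kappa^+$-complete ultrafilter is then principal. For every regular $\nu$, the filter of cobounded subsets of $\nu$ is $\nu$-complete and lies in no principal ultrafilter. So there is no $L_{\kappa^+,\omega}$-compact cardinal, and $(*)$ fails. ∎

## Sources of the ideas

Embedding a directed colimit in an ultraproduct, using an ultrafilter that contains the cones, is a classical device and is the one used in [MP] and [BR]. Lemma 1 takes the place of the infinitary Łoś theorem; compare Boney's version for abstract elementary classes [Bo]. Its third bijection is the familiar distributivity of products over directed colimits of sets.

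Lemma 2 is a form of the Löwenheim–Skolem theorem for pure subobjects [AR, 2.33–2.34]. That this half of the theorem needs no large cardinal is emphasized in [BL].

The structures $G_X$ adapt the filter powers that Rorabaugh, Tardif and Wehlau [RTW] use for finite targets. Feller and Holy [FH] relate homomorphism compactness to filter extension at large cardinals. The rigid relation serves here to keep the signature finite.
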